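\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\TL}{\mathit{TL}}
\newcommand{\FTL}{\mathit{FTL}}
\newcommand{\MTL}{\mathit{MTL}}
\newcommand{\FO}{\mathit{FO}}
\newcommand{\until}{\mathbin{\mathbf U}}
\newcommand{\since}{\mathbin{\mathbf S}}
\newcommand{\nx}{\mathsf N}

\begin{document}
\title{The exact expressive power of metric modalities\\ of bounded quantifier depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hirshfeld and Rabinovich proved that over the real line, modalities of bounded quantifier depth cannot express all the counting modalities. We show that for $m\ge2$ the first-order modalities of depth at most $m$ generate exactly metric temporal logic with the single Pnueli modality $P_{2^m-2}$, and count exactly up to $2^m-2$. With second-order modalities, the depth needed to count up to $n$ is $\log^*n-\log^*\log^*n+O(1)$. We also prove a converse: a first-order extension of metric temporal logic is expressively complete as soon as it can count on arithmetic progressions.
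\end{abstract}

\section{Introduction}

By Kamp's theorem \cite{Kamp68}, the modalities ``Until'' and ``Since'' generate everything that the first-order monadic logic of order can say about a point of the real line. Neither logic can measure time. In predicate logic the remedy is to add the relation $s=t+1$. In temporal logic one adds metric modalities, and the best known outcome is the metric temporal logic $\MTL$ \cite{Koy90}, which we take with integer constants.

The two extensions do not match. The \emph{counting modality} $C_n(X)$ says that $X$ has at least $n$ points in $(t,t+1)$. The \emph{Pnueli modality} $P_n(X_1,\ldots,X_n)$ says that this interval contains points $t_1<\dots<t_n$ with $t_i\in X_i$. Let $\TL_m$ be the temporal logic of all the modalities that are defined with quantifier depth at most $m$ in the second-order monadic logic of order and $+1$. The main theorem of Hirshfeld and Rabinovich \cite{HR07} is that for every $m$ some $C_n$ is not expressible in $\TL_m$ over the real line. Their proof applies the pigeonhole principle to the progressions $\frac1k\Z$. It does not locate the first such $n$, and it does not describe what can be expressed.

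Later work obtained completeness by changing the setting or by admitting infinitely many modalities. $\MTL$ is complete for first-order logic over bounded time \cite{ORW09}, and over the real line if all rational constants are allowed \cite{HOW13}. Finitely many modalities suffice once a predicate for the integers is added \cite{Rab20}. In the original setting, the counting modalities taken all together express the Pnueli modalities \cite{HR12}, and Hunter \cite{Hun13} proved that adding all of them makes $\MTL$ complete.

We return to the setting of \cite{HR07} and ask what a given depth achieves. Let $\FTL_m$ be the part of $\TL_m$ generated by the first-order modalities of depth at most $m$. We prove the following.
\begin{enumerate}[$\bullet$]
\item For $m\ge2$, the modality $C_n$ is expressible in $\FTL_m$ if and only if $n\le 2^m-2$ (Theorem~\ref{threshold}).
\item The main result: for $m\ge2$,
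\[\FTL_m\ \equiv\ \MTL(P_{2^m-2})\ \equiv\ \MTL(C_2,C_4,\ldots,C_{2^m-2}).\]
Thus the infinitely many modalities of $\FTL_m$, of all arities, have an explicit finite basis (Theorem~\ref{main}).
\item An extension of $\MTL$ by first-order modalities is expressively complete if and only if it expresses each $C_n$ on the arithmetic progressions $\delta\Z$. So incompleteness always has a witness of the kind used in \cite{HR07} (Theorem~\ref{converse}).
\item The least $m$ for which $\TL_m$ expresses all of $C_1,\ldots,C_n$ is $\log^*n-\log^*\log^*n+O(1)$ (Theorem~\ref{second}). For large $m$ the logic $\TL_m$, unlike $\FTL_m$, has no finite basis (Theorem~\ref{arity}).
\end{enumerate}

The idea behind the main result is as follows. If a signal is periodic with a short period, then $\MTL$ does not notice when the unit of time is lengthened by one period. We show that, in a suitable sense, this is all that $\MTL$ misses. A formula of depth $m$ does not notice the change either, once the unit is longer than $2^m-2$ periods.

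Section~2 fixes the logics and quotes the results that we use. Section~3 finds the first-order threshold. Section~4 describes two situations in which $\MTL$ can count. Section~5 proves the main result and the completeness criterion, and Section~6 treats second-order modalities.

\section{Monadic Logic and Metric Temporal Logic}

\subsection{Monadic logic of order and $+1$}

The logic $L$ has point variables, set variables, quantifiers for both, and the atomic formulas $X(t)$, $t=s$, $t<s$ and $B(t,s)$. As in \cite{HR07}, the vocabulary is relational and both kinds of quantifier contribute to the depth. $\FO$ is the fragment without set quantifiers, and $\FO(<)$ is the fragment of $\FO$ without $B$.

A \textbf{signal} is the ordered real line with finitely many arbitrary subsets, where $B(t,s)$ means $s=t+1$. A \textbf{window} is an interval $(t,t+1)$. We write $M_k$ for the signal with the one predicate $P=\frac1k\Z$.

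We write $(A,a)\equiv_m(A',a')$ if $a$ and $a'$ satisfy the same $\FO$ formulas of depth at most $m$. This holds if Duplicator wins the $m$-round Ehrenfeucht--Fra\"\i ss\'e game that starts with pebbles on $a$ and $a'$. For games, compactness and saturation we refer to \cite{Hod93}.

\subsection{Temporal logics}

A \textbf{modality} of arity $r$ is given by a \textbf{truth table}, which is a formula $O(t,X_1,\ldots,X_r)$ of $L$. It maps $r$ sets to the set of points $t$ that satisfy the formula. The formulas of a temporal logic are built from predicates and $\mathit{True}$ by Boolean connectives and the modalities of the logic. We identify a formula with the set that it defines.

$\TL_m$ has all the modalities with truth tables of depth at most $m$ in $L$, and $\FTL_m$ has all those with truth tables of depth at most $m$ in $\FO$. A formula is \textbf{expressible} in a logic if some formula of the logic agrees with it at every point of every signal. We write $T\equiv T'$ if $T$ and $T'$ express the same formulas. A logic is \textbf{expressively complete} if it expresses every $\FO$ formula with one free point variable.

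\subsection{MTL - Metric Temporal Logic}

$\MTL$ has the following modalities:
\[
\begin{array}{ll}
X\until Y:&\exists s\,(t<s\wedge Y(s)\wedge\forall u\,(t<u<s\to X(u))),\\
X\since Y:&\exists s\,(s<t\wedge Y(s)\wedge\forall u\,(s<u<t\to X(u))),\\
\Diamond_1X:&\exists s\,(B(t,s)\wedge\exists u\,(t<u<s\wedge X(u))),\\
\nx X:&\exists s\,(B(t,s)\wedge X(s)),\\
\nx^{-1}X:&\exists s\,(B(s,t)\wedge X(s)).
\end{array}
\]
They all have depth at most 2, and they generate the usual Until and Since constrained by intervals with integer endpoints. Further modalities are listed in parentheses, as in $\MTL(C_2)$. The past versions of $\Diamond_1$ and $C_n$ are $\nx^{-1}\Diamond_1$ and $\nx^{-1}C_n$. In particular every $\MTL$ formula has a mirror image, with past and future exchanged.

\begin{theorem}[Kamp \cite{Kamp68}]
Every $\FO(<)$ formula with one free point variable is expressible by $\until$ and $\since$.
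\end{theorem}

Hence a set defined in $\FO(<)$ from $\MTL$ formulas is itself defined by an $\MTL$ formula. We use this constantly.

\begin{theorem}[Hunter \cite{Hun13}]
$\MTL(C_2,C_3,C_4,\ldots)$ is expressively complete.
\end{theorem}

We also use the theorem of Sch\"utzenberger, McNaughton and Papert \cite{MP71}: a set of finite words accepted by a finite automaton with aperiodic transition monoid is definable in $\FO(<)$.

\section{Modalities which are not expressible in $\FTL_m$}

\begin{theorem}\label{threshold}
Let $m\ge2$. If $n\le2^m-2$ then $C_n$ and $P_n$ have $\FO$ truth tables of depth at most $m$. If $n>2^m-2$ then neither is expressible in $\FTL_m$.
\end{theorem}

The proof rests on the operation of lengthening the unit of time.

\begin{definition}\hfill
\begin{enumerate}[(1)]
\item An \emph{archimedean structure} is a linear order $A$ with unary predicates and an order automorphism $\sigma$, such that $x<\sigma x$ for all $x$ and every orbit of $\sigma$ is unbounded in both directions. $B$ is interpreted as the graph of $\sigma$.
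\item A \emph{period} of $A$ is an order automorphism $g$ which commutes with $\sigma$ and preserves the predicates, such that $x<gx$ for all $x$ and every orbit of $g$ is unbounded in both directions. We write $A^g$ for $A$ with $\sigma$ replaced by $\sigma g$.
\item An $\FO$ formula $\varphi(t)$ is \emph{$n$-stable} if it has the same truth value at $a$ in $A$ and in $A^g$, whenever $g$ is a period of $A$ and $g^na<\sigma a$.
\end{enumerate}
\end{definition}

An $n$-stable formula is $k$-stable for all $k\ge n$. For example, the natural truth table of $P_n$ is $n$-stable. If some $X_i$ is empty it is false in both structures, and otherwise we can choose $t_i\in X_i\cap(g^{i-1}a,g^ia]$.

\begin{lemma}\label{game}
For $m\ge2$, every $\FO$ formula $\varphi(t)$ of depth at most $m$ is $(2^m-2)$-stable.
\end{lemma}

\begin{proof}
Put $\tau=\sigma g$ and assume $g^{2^m-2}a<\sigma a$. We give Duplicator a strategy for $m$ rounds on $(A,a)$ and $(A^g,a)$.

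Say that an interval $J=[p,u]$ has \emph{slack} $s\ge0$ if $g^su<\sigma p$. For such $J$ define
\[F_J(\sigma^ix)=\tau^ix\qquad(x\in J,\ i\in\Z).\]
The translates of $J$ by $\sigma$, and those by $\tau$, are disjoint and increasing, and $\tau^ix=g^i\sigma^ix$. So $F_J$ is a partial isomorphism from $A$ to $A^g$. Duplicator maintains an interval $J$ such that all the pebbled pairs belong to $F_J$. Initially $J=\{a\}$. A move in the domain or the range of $F_J$ is answered by $F_J$.

Let $\rho$ be $\sigma$ if Spoiler plays in $A$ and $\tau$ if he plays in $A^g$. The points not covered by $F_J$ form the \emph{gaps} $(\rho^iu,\rho^{i+1}p)$. If Spoiler plays $\rho^iy$ with $u<y<\rho p$, Duplicator can cover it by enlarging $J$ to
\[J^R=[p,y]\qquad\text{or}\qquad J^L=[\rho^{-1}y,u].\]
We claim:
\begin{quote}
$(*)$ If $J$ has slack $s_1+s_2+1$, then $J^R$ has slack $s_1$ or $J^L$ has slack $s_2$.
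\end{quote}
Indeed, if the second alternative fails then $\sigma\rho^{-1}y\le g^{s_2}u$. Hence $y\le g^{s_2+1}u$ and $g^{s_1}y<\sigma p$.

By $(*)$ and induction, Duplicator wins with $r$ rounds left if $J$ has slack $2^r-1$. This is the classical halving strategy. To manage with one period less, call a position with $r\ge1$ rounds left \emph{tight} if
\begin{enumerate}[(i)]
\item $J$ has slack $2^r-2$;
\item the pebbles in $A$ are $\sigma^{i_1}x_1,\ldots,\sigma^{i_h}x_h$, where $h=m-r+1$, $x_1=p$, $x_h=u$ and $gx_j<x_{j+1}$ for $j<h$;
\item no gap has pebbles on both ends.
\end{enumerate}
Condition (iii) means the same in both structures. The initial position is tight. We show that Duplicator wins from tight positions.

Let $r\ge2$ and put $s=2^{r-1}-1\ge1$, so that $J$ has slack $2s$. If Spoiler does not play in a gap, or if one of $J^R,J^L$ has slack $s$, then the halving strategy takes over. Otherwise both have slack $s-1$, by two applications of $(*)$. Moreover
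\[g^sy\ge\sigma p>g^{2s}u\qquad\text{and}\qquad \sigma g^s\rho^{-1}y\le g^{2s}u<\sigma p .\]
Thus $gu<y$ and $g\rho^{-1}y<p$, and both choices preserve (ii). If the right end of Spoiler's gap has no pebble, Duplicator chooses $J^R$. The only new gap with a pebble on its left end is the one that starts at Spoiler's point, so (iii) is preserved. Otherwise the left end has no pebble, and she chooses $J^L$. The new position is tight.

Let $r=1$, so that $h\ge2$, and suppose that Spoiler plays a point $w$ in a gap. One end of the gap has no pebble, say the left end $\rho^iu$; the other case is symmetric. By (ii), the interval $(\rho^ix_{h-1},\rho^iu)$ contains a point $w_0$ of the $g$-orbit of $w$. The two points satisfy the same predicates, no pebble lies in $[w_0,w]$, and neither point is on the $\rho$-orbit of a pebble. So they have the same atomic relations to the pebbles. Duplicator answers by $F_J$ as if $w_0$ had been played.
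\end{proof}

\begin{proof}[Proof of Theorem~\ref{threshold}]
The statement that $x<y$ and $(x,y)$ contains an increasing sequence of $2^r-1$ points in prescribed predicates has depth $r$: quantify the middle point and use induction. The same statement for $(x,t+1)$ and $2^r-2$ points also has depth $r$, for $r\ge1$. For $r=1$ it is $\exists s\,(B(t,s)\wedge x<s)$, and the induction step uses $2^{r+1}-2=(2^r-1)+1+(2^r-2)$. Taking $x=t$ gives $P_{2^m-2}$. We obtain $P_n$ for smaller $n$ by setting arguments to $\mathit{True}$, and $C_n(X)$ is $P_n(X,\ldots,X)$.

Now let $n>2^m-2$, let $A=M_n$ and let $gx=x+\frac1n$. Then $g^{2^m-2}x<x+1$ for all $x$. By induction, each $\FTL_m$ formula defines the same $g$-invariant set in $A$ and in $A^g$. In the step for a modality we apply Lemma~\ref{game} to $A$ expanded by the sets which its arguments define. But $A^g$ is isomorphic to $M_{n+1}$, and $C_n(P)$ is false at $0$ in $A$ and true at $0$ in $A^g$. So $C_n$ is not expressible, and therefore neither is $P_n$.
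\end{proof}

\section{Counting without the counting modalities}

A \textbf{ruler of index $k\in\N$} is a nonempty set $Q$ such that $(q,q+1)$ contains exactly $k$ points of $Q$ for every $q\in Q$. Rulers of index 0 arise from sets that miss a window. For a set $Y$ with closure $\overline Y$, put
\[E(Y)=\{a\in\overline Y: Y\cap(a,a+1)=\emptyset\}.\]
This set is $\MTL$-definable from $Y$, and it is empty or a ruler of index 0. If $Y$ misses $(t,t+1)$ and meets $(-\infty,t]$, then $\sup(Y\cap(-\infty,t])\in E(Y)$.

\begin{lemma}\label{count}
Let $n\ge1$ and $k\ge0$.
\begin{enumerate}[\em(1)]
\item There is an $\MTL$ formula in $X$ which is equivalent to $C_n(X)$ in every signal where $C_{3n}(X)$ holds at some point.
\item There is an $\MTL$ formula in $X,Q$ which is equivalent to $C_n(X)$ in every signal where $Q$ is a ruler of index $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c(t)=|X\cap(t,t+1)|\in\N\cup\{\infty\}$. We first obtain the value of $c$ at special points, and then carry it to other points.

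\smallskip\noindent\emph{Counting at a ruler.}
If $Q$ is a ruler of index $k$ and $t\in Q$, then $t$ is the unique point of $Q$ below $t+1$ with exactly $k$ points of $Q$ between it and $t+1$. So ``$t\in Q$ and $c(t)=i$'' is the conjunction of $Q(t)$ and an $\FO(<)$ property of $t+1$. It is therefore expressed by an $\MTL$ formula which depends only on $i$ and $k$. (Reference points are used in a similar way in \cite{ORW09,Rab20}, where they are the integers.)

\smallskip\noindent\emph{Carrying the count.}
If $s\le u$ and $X\cup\nx X$ is finite on $[s,u]$, put
\[\Delta(s,u)=|\nx X\cap[s,u)|-|X\cap(s,u]|,\qquad \Delta(u,s)=-\Delta(s,u).\]
Counting $X\cap(s,u+1)$ in two ways gives
\begin{equation}\label{delta}
c(u)=c(s)+\Delta(s,u).
\end{equation}
For $0\le i,j\le K$, let $T^K_{i,j}(s,u)$ say that $X\cup\nx X$ is finite on the closed interval with ends $s,u$, that $0\le i+\Delta(s,v)\le K$ for all $v$ in that interval, and that $i+\Delta(s,u)=j$.

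This is an $\FO(<)$ statement about $X$ and $\nx X$. Finiteness means that there is no accumulation point. The rest is checked by an automaton which reads the points of $X\cup\nx X$ in order and updates a counter with values $0,\ldots,K$, entering a rejecting sink if the counter leaves this range. (At a point of both sets it first decreases the counter and then increases it.) Every word acts on the counter values as a partial translation $f$, and $f^{K+1}=f^{K+2}$. So the automaton is aperiodic.

For a ruler $Q$ of known index, we thus have an $\MTL$ formula $\lambda(X,Q)$ which says of $t$:
\[\text{for some $q\in Q$, $i\le3n$ and $j<n$,\quad $c(q)=i$ and $T^{3n}_{i,j}(q,t)$.}\]
It is false if $Q$ is empty. By (\ref{delta}) it implies $c(t)<n$. Conversely, it holds if $c(t)<n$ and $c\le3n$ on the closed interval between $t$ and some point of $Q$. Here we use that if $c$ is finite on $[s,u]$, then $X$ is finite on $[s,u+1]$.

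\smallskip\noindent\emph{Proof of (1).}
We make a ruler from the places where $c$ falls a long way. Let $Y$ consist of the accumulation points of $X$, and of the points $y$ for which there are $s<y<z$ with
\[T^n_{n,0}(s,y)\quad\text{and}\quad T^{2n}_{n,0}(y,z).\]
$Y$ is $\MTL$-definable. Assume that $c(t)<n$.

First, $Y$ misses $(t,t+1)$. This window contains no accumulation point of $X$. Suppose it contains a point $y$ with witnesses $s,z$. Since $X$ has at least $n$ points in $(s,y]$, we have $s<t$. Then $0\le n+\Delta(s,t)=-\Delta(t,y)$, so $c(y)\le c(t)<n$. This gives $c(z)=c(y)-n<0$, which is absurd.

Next suppose that $c(w)\ge3n$ for some $w<t$. We find $y\in Y$ with $y\le t$ and $c\le3n$ on $[y,t]$. Let $b$ be the supremum of these points $w$. Each set $\{v:c(v)\ge j\}$ is open, so $c<3n$ on $[b,t]$. If $b$ is an accumulation point of $X$, take $y=b$. Otherwise $X$ is finite on $[s,t+1]$ for $s$ slightly below $b$. On $[s,t]$ the function $c$ then changes by finitely many steps of size one, and we may assume that $c=3n$ on $[s,b)$. Let $y$ be the first point after $s$ with $c(y)\le2n$, and let $z$ be the first point after $y$ with $c(z)\le n$. Then $z\le t$, $c(y)=2n$ and $c(z)=n$. Also $2n\le c\le3n$ on $[s,y]$ and $n\le c\le3n$ on $[y,z]$. So $y\in Y$, as required.

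It follows that $a=\sup(Y\cap(-\infty,t])$ lies in $E(Y)$, and $c\le3n$ on $[a,t]$. Thus $\lambda(X,E(Y))$, taken with index 0, always implies $c(t)<n$, and it is equivalent to $c(t)<n$ if $c$ reaches $3n$ to the left of $t$. Its mirror image, evaluated at $t+1$, does the same if $c$ reaches $3n$ to the right of $t$. Let $\gamma$ be the disjunction of the two. Then $\neg\gamma$ proves (1).

\smallskip\noindent\emph{Proof of (2).}
Take $\neg(\gamma\vee\lambda(X,Q))$. Both disjuncts imply $c(t)<n$. The first is equivalent to it if $c$ reaches $3n$ somewhere, and the second if it does not.
\end{proof}

\section{A finite basis for the modalities of depth $m$}

\begin{theorem}\label{main}
For every $m\ge2$,
\[\FTL_m\equiv\MTL(P_{2^m-2})\equiv\MTL(C_2,C_4,\ldots,C_{2^m-2}).\]
\end{theorem}

\begin{theorem}\label{converse}
Let $T$ be an extension of $\MTL$ by any family of modalities with $\FO$ truth tables. Then $T$ is expressively complete if and only if for every $n$ there is a formula of $T$ that is equivalent to $C_n(P)$ in all the signals $P=\delta\Z$, $0<\delta<1$.
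\end{theorem}

Both theorems will follow from a description of the pairs of points that $\FO$ distinguishes and $\MTL$ does not. Since we use compactness, we must allow structures other than signals.

\subsection*{Terminology}
\begin{enumerate}[(1)]
\item A \emph{model} is a structure that satisfies all the $\FO$ sentences, in its finite vocabulary, which are true in all signals. We write $\sigma x$ or $x+1$ for the function whose graph is $B$. Temporal formulas are read through their truth tables. The equivalences given by Kamp's theorem, Hunter's theorem and Lemma~\ref{count} hold in all models, since each is an $\FO$ sentence true in all signals. The same applies to (\ref{delta}) and to the properties of $E(Y)$.
\item The \emph{type} of a point is the set of $\MTL$ formulas that it satisfies.
\item The \emph{galaxy} of a point $a$ is the union of the intervals $[\sigma^{-i}a,\sigma^ia]$, $i\in\N$. It is an archimedean structure.
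\end{enumerate}

We need two lemmas about galaxies. The induction in the first is modelled on the proof of Pnueli's conjecture in \cite{HR07}.

\begin{lemma}\label{galaxy}
Let $M$ be a model in which every nonempty set that is $\FO$-definable without parameters meets every window. Then every galaxy $G$ is an elementary substructure of $M$.
\end{lemma}

\begin{proof}
By the Tarski--Vaught test, we must show that a nonempty set defined with parameters from $G$ meets $G$. Add a singleton predicate for each parameter. The result is still a model, so by Hunter's theorem the set is defined by a formula of $\MTL(C_2,C_3,\ldots)$ in the larger vocabulary.

We show by induction that each such formula $\theta$ agrees, on $(w,\infty)$ for some $w\in G$, with a set $\theta^*$ that is definable in $M$ without parameters. For a new predicate $\theta^*$ is empty. The old predicates and the Boolean connectives are immediate. So are all the modalities except $\since$, because they look at most one unit into the past.

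Let $\theta=\alpha\since\beta$, where $\alpha,\beta$ agree with $\alpha^*,\beta^*$ beyond $w$. If $\neg\alpha^*\vee\beta^*$ is empty, then $\theta$ is constant beyond $w$. Otherwise, for $t>w+1$ there is a point $z\in(t-1,t)$ in $\neg\alpha^*\vee\beta^*$. If $\alpha\since\beta$ or $\alpha^*\since\beta^*$ has a witness before $z$, then $z$ is a witness too. So both depend only on $[z,t)$, and they agree at $t$.

If $\theta$ has a point to the right of $G$, then $\theta^*$ is nonempty. Hence $\theta$ meets $(w,w+1)\subseteq G$. The left side is symmetric.
\end{proof}

The second lemma is the familiar device of stacking unit intervals \cite{ORW09,HOW13,AHRW15}.

\begin{lemma}\label{stack}
Let $A,A'$ be archimedean structures with functions $\sigma,\sigma'$. Suppose that Duplicator wins the $m$-round game on $[a,\sigma a)$ and $[a',\sigma'a')$, starting from $a,a'$, while preserving the order and all the sets $\nx^iX$, for predicates $X$ and $i\in\Z$. Then $(A,a)\equiv_m(A',a')$.
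\end{lemma}

\begin{proof}
Each point of $A$ is uniquely $\sigma^ix$ with $i\in\Z$ and $x\in[a,\sigma a)$, and likewise in $A'$. The order is lexicographic in $(i,x)$, and $B$ increases $i$ by one and keeps $x$. Duplicator copies $i$ and answers $x$ by the given strategy.
\end{proof}

Here is the description. In it $\infty+1=\infty$.

\begin{theorem}\label{structure}
Let $M,N$ be $\omega$-saturated and strongly $\omega$-homogeneous models. Suppose that a point of $M$ and a point of $N$ have the same type but disagree on an $\FO$ formula $\varphi(t)$. Then, possibly after exchanging $M$ and $N$, there are an $\MTL$ formula $Q$ and numbers $1\le k<l\le\infty$ such that:
\begin{enumerate}[\em(1)]
\item The number of points of $Q$ in a window takes exactly the values $k,k+1$ in $M$, and exactly the values $l,l+1$ in $N$.
\item There is a galaxy $G$ which is an elementary substructure of $M$, and a period $g$ of $G$ which moves each point of $Q\cap G$ to the next one.
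\item Let $G_d$ be $G$ with $\sigma$ replaced by $\sigma g^d$. If $a\in G$ and $b\in N$ have the same type, then for every $m$ there is $d\ge0$ with $(G_d,a)\equiv_m(N,b)$. This remains true if the sets defined by $Q$ in $M$ and $N$ are added as a predicate.
\item $\varphi$ is not $k$-stable.
\end{enumerate}
\end{theorem}

\begin{proof}
``Somewhere'' is expressible by $\until$ and $\since$, so the same $\MTL$ formulas are nonempty in $M$ and in $N$. By saturation, the two models realize the same types.

\smallskip\noindent\emph{Step 1: the choice of $Q$.}
Suppose that each $C_n(\theta)$, with $\theta$ in $\MTL$, were equivalent to one and the same $\MTL$ formula in both models. By Hunter's theorem, eliminating counting modalities from the inside out, the same would be true of $\varphi$. This contradicts the hypothesis. We draw three conclusions.
\begin{enumerate}[(a)]
\item No $\MTL$ formula is a ruler of the same index in both models. This follows from Lemma~\ref{count}(2).
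\item Every nonempty $\MTL$ formula $Y$ meets every window. Otherwise $E(Y)$ or its mirror image would contradict (a).
\item Call an $\MTL$ formula \emph{sparse} in a model if it is nonempty and there is a finite bound on its number of points in a window. Some formula is sparse in $M$ or in $N$. Otherwise Lemma~\ref{count}(1) would apply to every nonempty $\theta$ in both models.
\end{enumerate}
Let $k$ be the least number of points that a sparse formula has in a window, over both models. By (b), $k\ge1$. We may assume that this minimum is attained by $Q$ in $M$.

All the points of $Q$ have the same type. For if $Q\wedge\theta$ and $Q\wedge\neg\theta$ were both nonempty, then by (b) the sparse formula $Q\wedge\theta$ would have fewer than $k$ points in some window. Since the same formulas are nonempty in $N$, the points of $Q$ in $N$ have this type too.

\smallskip\noindent\emph{Step 2: proof of (1).}
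Every point $x$ has a first point $x^+$ of $Q$ after it, and a last point of $Q$ before it. This is clear in $M$, and it passes to $N$ by Kamp's theorem. So both models are partitioned into the \emph{blocks} $[q,q^+)$, $q\in Q$. An $\FO(<)$ property of a block, stated in terms of $\MTL$ formulas, is part of the type of $q$. It therefore holds of all the blocks of both models or of none. In particular every nonempty $\MTL$ formula meets every block. Also, every block contains the same number $e$ of points of $\nx Q$, and $e$ is finite because it is finite in $M$.

Put $c(x)=|Q\cap(x,x+1)|$. By (\ref{delta}), $c(q^+)=c(q)+e-1$ for $q\in Q$. As $c$ is bounded and nonnegative in $M$, we get $e=1$. In a signal where every point has neighbours in $Q$ as above and $e=1$, the set $Q$ has order type $\Z$ and $c$ is constant on it. Hence in our models too, each $C_j(Q)$ holds at all the points of $Q$ or at none. So in each model $c$ is constant on $Q$. For $x$ in the block $[q,q^+)$,
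\begin{equation}\label{block}
c(x)=c(q)+|\nx Q\cap[q,x)|.
\end{equation}
The last term takes both values 0 and 1, and it is determined by the type of $x$. Thus $c=k$ on $Q$ in $M$. Let $l$ be its value on $Q$ in $N$. If $l$ is finite then $Q$ is sparse in $N$, so $l\ge k$, and $l\ne k$ by (a). This proves (1).

\smallskip\noindent\emph{Step 3: proof of (2).}
In each model separately, every $\FO$ formula with one free variable is equivalent to an $\MTL$ formula. In $M$, and in $N$ if $l$ is finite, this follows from Hunter's theorem and Lemma~\ref{count}(2), since $Q$ is a ruler. If $l=\infty$, then every window of $N$ contains infinitely many blocks. So $C_n(\theta)$ is equivalent to $\Diamond_1\theta$ for each $\MTL$ formula $\theta$, and Hunter's theorem applies again.

By (b) and Lemma~\ref{galaxy}, all galaxies of $M$ and $N$ are elementary substructures. Fix $q\in Q$ in $M$, with galaxy $G$. The points $q$ and $q^+$ satisfy the same $\FO$ formulas, so by homogeneity an automorphism $g$ of $M$ maps $q$ to $q^+$. It preserves $G$, because $q^+<q+1$. The set $Q\cap G$ has order type $\Z$ and is unbounded in $G$ in both directions. So $g$ moves each block of $G$ onto the next, and it is a period of $G$.

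\smallskip\noindent\emph{Step 4: proof of (3).}
Let $d=l-k$ if $l$ is finite, and $d=2^m$ otherwise. Put $\tau=\sigma g^d$. By (\ref{block}), the intervals $(a,\sigma a)$ and $(b,\sigma b)$ contain $k+\epsilon$ and $l+\epsilon$ points of $Q$, with the same $\epsilon\in\{0,1\}$. So $(a,\tau a)$ contains $k+d+\epsilon$ such points.

These points cut each of $[a,\tau a)$ and $[b,\sigma b)$ into an initial piece, an ordered family of blocks, and a final piece. Regard each part as a linear order with one predicate for every $\MTL$ formula, evaluated in $M$ or $N$. By Kamp's theorem:
\begin{enumerate}[$\bullet$]
\item the initial pieces are elementarily equivalent, since $a$ and $b$ have the same type;
\item the final pieces are elementarily equivalent, since $\tau a$ and $\sigma b$ have the same type;
\item all the blocks are elementarily equivalent.
\end{enumerate}
Each part is $\omega$-saturated, being definable with parameters in $M$ or $N$. So on two equivalent parts Duplicator can play indefinitely, preserving all the predicates.

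If $l$ is finite, the two families of blocks have the same finite size. Otherwise one is finite with at least $2^m$ members, and the other is an infinite discrete order with both endpoints. In either case Duplicator wins the $m$-round game on the two families, viewed as linear orders. Combining this strategy with the strategies inside the parts, she wins $m$ rounds on $[a,\tau a)$ and $[b,\sigma b)$, preserving order and types.

For an $\MTL$ formula $X$, we have $\tau^ix\in X$ if and only if $\sigma^ix\in X$, and this is determined by the type of $x$. So Lemma~\ref{stack} applies to $G_d$ and the galaxy of $b$, with or without the predicate $Q$. That galaxy is an elementary substructure of $N$, which gives (3).

\smallskip\noindent\emph{Step 5: proof of (4).}
By Step 3, $\varphi$ is equivalent to an $\MTL$ formula $\alpha$ in $M$, and to an $\MTL$ formula $\beta$ in $N$. By hypothesis $\theta=\neg(\alpha\leftrightarrow\beta)$ is nonempty. We look for a point $a\in G$ of $\theta$ with $g^ka<\sigma a$.

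In every block $\theta$ has an infimum, since this is so in signals. The set $I$ of these infima is $\MTL$-definable and has one point in each block, so it is sparse in $M$. By the choice of $k$, it has at least $k$ points in every window. Take $x\in I\cap G$. The next points of $I$ are $gx,g^2x,\ldots$, so $g^kx<\sigma x$. As $x$ is an infimum, there is $a$ in $\theta$ with $x\le a<g^{-k}\sigma x$. Then $g^ka<\sigma x\le\sigma a$.

Choose $b\in N$ of the same type as $a$. Since $a$ is in $\theta$, the formula $\varphi$ has different values at $(M,a)$ and $(N,b)$. By (2) and (3), it has different values at $(G_0,a)$ and $(G_d,a)$ for some $d$. But $G_{i+1}=(G_i)^g$ and $g^ka<\sigma g^ia$ for all $i\ge0$. So $\varphi$ is not $k$-stable.
\end{proof}

We apply the theorem as follows. Let $T$ extend $\MTL$ by $\FO$ modalities, and suppose that $\varphi$ is not expressible in $T$. Since $T$ is closed under Boolean connectives, compactness gives points in two models $M,N$ which agree on all the formulas of $T$ and disagree on $\varphi$. After passing to elementary extensions, Theorem~\ref{structure} applies. Moreover the same formulas of $T$ hold somewhere, and the same hold everywhere, in $M$ and in $N$.

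\begin{corollary}\label{stable}
Let $S$ be a set of positive integers and let $T=\MTL(C_j:j\in S)$. If $S$ meets $\{k+1,k+2\}$ for all $1\le k<n$, then $T$ expresses every $n$-stable formula. If it does so for all $k\ge1$, then $T$ is expressively complete.
\end{corollary}

\begin{proof}
Suppose that $\varphi$ is not expressible, and take $M,N,Q,k$ as above. By Theorem~\ref{structure}(1), $C_{k+1}(Q)$ holds everywhere in $N$ but not everywhere in $M$, and $C_{k+2}(Q)$ holds somewhere in $N$ but nowhere in $M$. So $S$ misses $\{k+1,k+2\}$. If $\varphi$ is $n$-stable, then $k<n$ by Theorem~\ref{structure}(4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $n=2^m-2$. By Lemma~\ref{game} and Corollary~\ref{stable}, every modality of $\FTL_m$ is expressible in $\MTL(C_2,C_4,\ldots,C_n)$. These counting modalities are instances of $P_n$. Finally $\MTL(P_n)$ is contained in $\FTL_m$, by Theorem~\ref{threshold}.
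\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
The condition is clearly necessary. Suppose that it holds and that $T$ is not complete. Take $M,N,Q,k,G,g$ as above. Let $\chi(P)$ be a formula of $T$ that is equivalent to $C_{k+1}(P)$ on the progressions, and let $\psi$ be the $\FO$ sentence which states this equivalence. We show that every $G_d$ satisfies $\psi$, with $Q\cap G$ as $P$. By Theorem~\ref{structure}(2) and (3), $M$ and $N$ then satisfy $\psi$ with $Q$ as $P$. So $\chi(Q)$ holds everywhere in $N$ but not everywhere in $M$, a contradiction.

Put $\tau=\sigma g^d$ and fix $q\in Q\cap G$. Compare pairs $(i,j)\in\Z^2$ according to the points $\tau^ig^jq$. This makes the quotient of $\Z^2$ by the stabilizer of $q$ an ordered abelian group. A finite system of homogeneous linear equations and strict inequalities with integer coefficients that is solvable in an ordered abelian group is solvable in $\R$. Since $q<gq<\tau q$, any finitely many of the comparisons also hold between the numbers $i+j\delta$, for some $0<\delta<1$.

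By compactness there is an $\omega$-saturated model $M'$ of all the $\FO$ sentences true in these progressions, with consecutive points $q_j$ of $P$ ($j\in\Z$), such that the points $q_j+i$ compare exactly as the points $\tau^ig^jq$. The intervals $[q,\tau q)$ and $[q_0,q_0+1)$ are dense orders with a first point and no last point. Each integer shift of $P$ meets them in finite sets, and these sets are arranged alike in both. With the shifts as predicates, the two intervals are therefore elementarily equivalent, and they are $\omega$-saturated. By Lemma~\ref{stack}, $G_d$ with the one predicate $P$ is elementarily equivalent to the galaxy of $q_0$.

A nonempty set definable in $\delta\Z$ is $\delta$-periodic, so it meets every window. This passes to $M'$. By Lemma~\ref{galaxy} the galaxy of $q_0$ satisfies $\psi$, and hence so does $G_d$.
\end{proof}

We add three remarks.
\begin{enumerate}[(1)]
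\item Since $P_n$ is $n$-stable, $\MTL(P_n)\equiv\MTL(C_1,\ldots,C_n)$ for every $n$.
\item The second condition in Corollary~\ref{stable} is also necessary. Suppose that $S$ misses $\{j,j+1\}$, where $j\ge2$. Then every modality of $T$ acts on $P,\neg P,\mathit{True},\mathit{False}$ in the same way in $M_j$ and $M_{j+1}$. So $C_j$ is not expressible.
\item The translations hold on all signals, and the counterexamples are progressions. So Theorems~\ref{threshold}, \ref{main} and \ref{converse} remain true if only signals of finite variability are admitted.
\end{enumerate}

\section{Modalities with second-order truth tables}

Put $\exp_0(x)=x$ and $\exp_{j+1}(x)=2^{\exp_j(x)}$. Let $\log^*n$ be the least $j$ with $\exp_j(1)\ge n$. Let $h(m)$ be the least $n$ such that $C_n$ is not expressible in $\TL_m$. The theorem of \cite{HR07} says that $h(m)$ is finite.

\begin{theorem}\label{second}
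There is a constant $c$ such that for all large $m$,
\[\exp_{m-c}(m)\le h(m)\le\exp_{m+4}(m).\]
In all, $\TL_m$ expresses fewer than $\exp_{m+4}(m)$ of the counting modalities. The least $m$ for which $\TL_m$ expresses $P_n$, or all of $C_1,\ldots,C_n$, is
\[\log^*n-\log^*\log^*n+O(1).\]
\end{theorem}

The lower bound on $h$ uses arithmetic. Given a point $t$, we represent $i\in\N$ by the point $t+i$.

\begin{lemma}\label{arith}
The relation ``$D$ is a finite subset of $(t,t+1)$ and $y=t+|D|$'' is definable in $L$. Every arithmetical relation on $t+\N$ is definable in $L$ from $t$.
\end{lemma}

\begin{proof}
Finiteness of a bounded set is definable, and so is the closure of a set under a definable function. Hence $t+\N$ and $D'=(D\cup\{t\})+\N$ are definable. Consider the map which passes to the next point of $D'$ and then adds 1. Started at $t$, it first returns to $t+\N$ at $t+|D|+2$. This defines cardinality, and disjoint unions define addition.

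The rest is classical \cite{Rob58}. Closure under adding $i$ defines divisibility. Then $\operatorname{lcm}(i,i+1)=i^2+i$ defines squaring, and squaring defines multiplication.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
\emph{The upper bound.} We make the argument of \cite[Section 4]{HR07} quantitative, counting theories as in \cite{PSV06}. The automorphism group of $M_k$ has the two orbits $P$ and $\neg P$. So every formula defines one of $P,\neg P,\mathit{True},\mathit{False}$. Call $M_k$ and $M_l$ \emph{similar} if their points in $P$ satisfy the same $L$ formulas of depth at most $m$, and so do their points outside $P$. By induction, each $\TL_m$ formula defines the same one of the four predicates in similar signals. Now $C_n(P)$ defines $\neg P$ in $M_n$, $\mathit{False}$ in $M_k$ for $k<n$, and $\mathit{True}$ for $k>n$. So if $C_n$ is expressible, then $M_n$ is alone in its similarity class.

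Let $s_j$ be the largest number of depth-$j$ theories of a tuple of $m+1-j$ points and sets, with the sorts fixed. Counting atomic formulas gives $s_0\le2^{4(m+1)^2}$. A theory of depth $j+1$ is determined by the depth-$j$ theories of the extensions of the tuple by one point and by one set. So $s_{j+1}\le4^{s_j}$, whence $4s_{j+1}\le2^{4s_j}$. For $m\ge3$ the number of similarity classes is thus at most
\[s_m^2<2^{4s_m}\le\exp_{m+2}\bigl(4(m+1)^2+2\bigr)\le\exp_{m+4}(m).\]

\smallskip\noindent\emph{The lower bound.}
We describe a number by the positions of its binary digits, so that each quantifier gains one exponential. The quantified variables also carry tags, which serve as constants at the bottom of the recursion.

By a computable bijection, regard each $z\in t+\N$ as a pair $(\operatorname{val}z,\operatorname{tag}z)$ of natural numbers. Write $u\prec v$ if the binary digit of $v$ in position $u$ is 1. By Lemma~\ref{arith}, the following relations have definitions of some fixed depth $c_0$, with $t$ as a free variable:
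\[
\begin{array}{ll}
\mathit{Child}(z,z'):&\operatorname{tag}z'=\operatorname{tag}z+1\text{ and }\operatorname{val}z'\prec\operatorname{val}z,\\
\mathit{Eq}(z,z'):&\operatorname{val}z=\operatorname{tag}z',\\
\mathit{Start}(z,X):&\operatorname{tag}z=0\text{ and }X\cap(t,t+1)\text{ has a subset of size }\operatorname{val}z.
\end{array}
\]
Fix $r\ge1$. For $j\le r$ and $v<\exp_{r-j}(r)$ we define a formula $\nu_{j,v}(t,z_0,\ldots,z_j)$. It says that $\operatorname{val}z_j=v$, provided that $\operatorname{tag}z_i=i$ for all $i\le j$. For $j=r$ we have $v<r$, and we take $\mathit{Eq}(z_r,z_v)$. For $j<r$ we take
\[
\begin{split}
&\bigwedge_{u\prec v}\exists z_{j+1}\bigl(\mathit{Child}(z_j,z_{j+1})\wedge\nu_{j+1,u}\bigr)\\
&\qquad\wedge\ \forall z_{j+1}\Bigl(\mathit{Child}(z_j,z_{j+1})\to\bigvee_{u\prec v}\nu_{j+1,u}\Bigr).
\end{split}
\]
This is legitimate because $u\prec v$ implies $u<\exp_{r-j-1}(r)$. The depth of $\nu_{j,v}$ is at most $c_0+r-j$. For every $n<\exp_r(r)$, the formula $\exists z_0(\mathit{Start}(z_0,X)\wedge\nu_{0,n})$ is a truth table for $C_n$ of depth at most $r+c_0+1$. Taking $r=m-c_0-1$, we get $h(m)\ge\exp_{r-1}(2^r)\ge\exp_{r-1}(m)$ for large $m$.

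\smallskip
The two bounds give $\log^*h(m)=m+\log^*m+O(1)$. So the least $m$ with $h(m)>n$ satisfies $m+\log^*m=\log^*n+O(1)$, that is, $m=\log^*n-\log^*\log^*n+O(1)$. For $m\ge2$ the logic $\TL_m$ contains $\MTL$. By remark (1) of Section~5, it expresses $P_n$ if and only if $h(m)>n$.
\end{proof}

One might hope for a second-order version of Theorem~\ref{main}. There is none, as a counting argument in the style of Shannon's shows.

\begin{theorem}\label{arity}
There is $m_0$ such that no temporal logic whose modalities have bounded arity and truth tables in $L$ expresses all of $\TL_{m_0}$. In particular $\TL_m$ has no finite basis for $m\ge m_0$.
\end{theorem}

\begin{proof}
Let $p\ge2$ and $r=5^p$. For $n\ge r$, let $W_{p,n}$ be the set of words of length $n$ over $\{1,\ldots,r\}$ that begin with $12\cdots r$. To $w\in W_{p,n}$ assign the signal
\[X_j=\{(i-\tfrac12)/n:w_i=j\}+\Z\qquad(1\le j\le r).\]
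Modulo 1, the $n$ marked points and the $n$ open intervals between them form $2n$ classes. They are the orbits of a group of automorphisms of $(\R,<,B)$. So a modality of arity at most $p$ maps unions of classes to unions of classes. It acts as a function $(\{0,1\}^{2n})^p\to\{0,1\}^{2n}$, which does not depend on $w$.

Consider circuits with inputs $X_1,\ldots,X_r$ and at most $n$ gates, where each gate is an arbitrary function of this form. Call $f:W_{p,n}\to\{0,1\}$ \emph{easy} if it gives the value at the point 0 of the output of such a circuit. For fixed $p$ there are $2^{O(n^24^{pn})}$ circuits, whereas $|W_{p,n}|=5^{p(n-r)}$. So for large $n$ some function is not easy. Let $f_{p,n}$ be the lexicographically first one, or zero if there is none. The set $W$ of the words that are mapped to 1 by some $f_{p,n}$ is computable, since a word determines $p$ and $n$.

Let $O_p(X_1,\ldots,X_r)$ say the following of $t$. The points of $X_1\cup\dots\cup X_r$ in $(t,t+1)$ form a finite sequence $x_1<\dots<x_n$, and there is $w\in W$ of length $n$ such that for all $i,i'$,
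\[w_i=w_{i'}\iff\bigvee_{j\le r}\bigl(X_j(x_i)\wedge X_j(x_{i'})\bigr).\]
By Lemma~\ref{arith} this is a formula of $L$. The number $p$ affects only its quantifier-free subformulas, so its depth $m_0$ is independent of $p$. A word whose letters first occur in the order $1,2,\ldots$ is determined by which of its positions carry equal letters. So on the signal of $w\in W_{p,n}$, the value of $O_p$ at 0 is $f_{p,n}(w)$.

A fixed formula built from modalities of arity at most $p$ yields an easy function for all large $n$. Hence it does not express $O_p$.
\end{proof}

We leave two points unsettled.
\begin{enumerate}[(1)]
\item Theorem~\ref{second} determines the second-order depth only up to an additive constant. In the first-order case we know more: by Theorem~\ref{threshold}, nesting modalities does not save a single quantifier in defining $C_n$.

\smallskip\noindent\textbf{Question:} If $C_n$ is expressible in $\TL_m$, does it have a truth table of depth at most $m$ in $L$?

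\item Our proof of Theorem~\ref{main} uses compactness, and gives no explicit bound on the size of the translation.

\smallskip\noindent\textbf{Question:} How large must a formula of $\MTL(P_{2^m-2})$ be in order to express a given $\FO$ formula of depth $m$?
\end{enumerate}

\section{Conclusion}

Over the real line, what $\MTL$ lacks in comparison with first-order logic is one number: how many periods of a definable pattern fit into a unit of time. First-order modalities of depth $m$ can test this number against the thresholds up to $2^m-2$, and one Pnueli modality does the same. Second-order modalities reach a tower of height $m+\log^*m+O(1)$, and from some depth on they have no finite basis.

\end{document}
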